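# Topological Stars and scalar wave equation: the exact renormalized angular momentum on both sides of the critical impact parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$l$ behavior of the exact renormalized angular momentum $\nu$ of scalar waves on a Topological Star, without expanding in the frequency or in $\alpha=r_b/r_s$. We show that 1) for scattering orbits $\nu$ has a complete expansion in $1/(l+\frac12)$, whose leading term is known in closed form for every $\alpha$; 2) $\nu$ is complex in exponentially narrow windows, whose size we compute; 3) beyond the critical impact parameter $\cos2\pi\nu$ is exponentially large and is governed by the continuation of the same leading term; 4) for generic $\alpha$, the low-frequency series of $\nu$ has radius of convergence $M\omega\simeq[2l/(15+6\alpha+3\alpha^2)]^{1/2}$. The Schwarzschild black hole is included.

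## I. Introduction

The Mano-Suzuki-Takasugi (MST) [1] and quantum Seiberg-Witten [2] solutions of black hole perturbation equations depend on the renormalized angular momentum $\nu$. This parameter is the monodromy exponent at infinity [3,4], and it is usually computed as a series in the frequency.

In the Schwarzschild case, Ref. [5] took the large-$l$ limit of the coefficients of this series at fixed impact parameter. Their sum is a hypergeometric function that also occurs in the null radial action [6]. Bini and Di Russo [7] extended this resummation to a Topological Star (TS) [8], order by order in $\alpha=r_b/r_s$ through $\alpha^6$. Kerr black holes [9] and massive fields [10] have since been treated in a similar way.

These works concern the coefficients of a series at generic $l$. The exact $\nu$ at integer $l$ is more complicated, since it becomes complex as the frequency grows [11,4]. Very recently, Parra-Martinez and Zhou [12] found from high-order computations at low multipoles that a branch point at $\nu=l-\frac12$ limits the convergence of the black hole series.

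Here we study the exact $\nu$ of a TS. We first sum the expansion of Ref. [7] to all orders in $\alpha$. We then prove that the sum gives the asymptotics of the exact $\nu$, and we obtain the power corrections, the exponentially small corrections, the behavior beyond the critical impact parameter and the radius of convergence. The main results are Eqs. (4.2)–(4.7).

Several ingredients are known. The formal identification of monodromy exponents with WKB periods is standard [2,13,14] and has been applied to Topological Stars [15]. The relation between tunneling and narrow instability intervals is familiar for Hill's equation with a real potential [16]. The complex turning points met below also control reflection above the Schwarzschild barrier [17]. Our error estimates rest on Olver's theorems [18].

In Sec. II we derive an exact expression for $\cos2\pi\nu$. Sec. III resums the radial action, Sec. IV gives the asymptotics of $\nu$, and Sec. V contains our conclusions. The proofs for Sec. IV are in the appendices. We set $G=c=M=1$, so that $r_s=2$ and $r_b=2\alpha$.

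## II. Massless scalar wave equation in the spacetime of a Topological Star

The metric is

$$ds^2=-f_s\,dt^2+\frac{dr^2}{f_sf_b}+r^2d\Omega_2^2+f_b\,dy^2,\qquad f_{s,b}=1-\frac{r_{s,b}}{r}.$$

It describes a star for $\alpha>1$ and a black string for $0\le\alpha<1$. We assume $\alpha\neq1$. For a $y$-independent scalar mode with frequency $\omega>0$, put $\lambda=l+\frac12$ and $x=\omega/\lambda$, the inverse impact parameter. The radial equation is

$$(\Delta R')'=\left(\lambda^2q-\tfrac14\right)R,\qquad \Delta=(r-2)(r-r_b),\qquad q=1-\frac{x^2r^3}{r-2}.\tag{2.1}$$

At $\alpha=0$ this is the Schwarzschild equation. Both exponents at $r_b$ vanish, those at $r=2$ are $\pm\kappa$, and the solutions at infinity behave as $e^{\pm i\omega r}r^{-1\pm i\tau}$, where

$$\kappa=\frac{2\omega}{\sqrt{\alpha-1}},\qquad \tau=(2+\alpha)\,\omega .$$

For $\alpha<1$ we write $\kappa=i\hat\kappa$ with $\hat\kappa>0$.

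The monodromy $\mathcal M$ around both finite singular points has eigenvalues $e^{\pm2\pi i\nu}$. Thus $\cos2\pi\nu$ is an entire function of $\omega^2$, and $\nu$ is defined up to integer shifts and $\nu\to-\nu-1$.

The two singular points cut the real axis into intervals $I_L,I_M,I_R$, from left to right. We regard solutions as functions on the upper half-plane $H$ and its boundary, and single out two of them:

- $U\simeq e^{i\omega r}r^{i\tau-1}$ as $r\to\infty$ with $0\le\arg r\le\pi$.
- $V$ is the regular solution at the leftmost singular point. It is analytic at $r_b$ if $\alpha<1$, and $V\simeq(2-r)^\kappa$ if $\alpha>1$. It is real on $I_L$, and real up to a constant phase on $I_M$.

Let $W(f,h)=\Delta(fh'-f'h)$. The flux $j[f]=W(\bar f,f)/2i$ is constant on each interval. Let $f^{\rm L}$ and $f^{\rm R}$ be the solutions that equal $\bar f$ on $I_L$ and $I_R$ respectively. By Schwarz reflection, $\mathcal Mf=(f^{\rm L})^{\rm R}$ and $\mathcal M^{-1}f=(f^{\rm R})^{\rm L}$.

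The flux of $U$ is $\omega$ on $I_R$ and $\omega e^{-2\pi\tau}$ on $I_L$. Hence $U^{\rm L}-e^{-2\pi\tau}U^{\rm R}$ has zero Wronskian with $U$, and

$$U^{\rm L}=e^{-2\pi\tau}U^{\rm R}+\sigma U\tag{2.2}$$

for some constant $\sigma$. Reflecting this relation in $I_R$ and in $I_L$ gives

$$\mathcal MU=e^{-2\pi\tau}U+\bar\sigma U^{\rm R},\qquad \mathcal M^{-1}U=e^{2\pi\tau}(1-|\sigma|^2)U-\bar\sigma U^{\rm R}.$$

Adding them, $2\cos2\pi\nu=2\cosh2\pi\tau-e^{2\pi\tau}|\sigma|^2$. This is the Stokes multiplier formula of Refs. [3,4] at real frequency.

Now define

$$Z=\frac{W(U^{\rm R},V)}{W(U^{\rm L},V)},\qquad \rho=|Z|^2-1 .\tag{2.3}$$

Since $V^{\rm L}=V$, the denominator has modulus $|W(U,V)|$. It is nonzero because $U$ carries flux on $I_L$ and $V$ does not. The Wronskian of Eq. (2.2) with $V$ gives $|\sigma|=|1-e^{-2\pi\tau}Z|$. We obtain the exact identity

$$\cos2\pi\nu={\rm Re}\,Z-\tfrac12\,\rho\,e^{-2\pi\tau}.\tag{2.4}$$

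Expanding $V$ in the basis $U,U^{\rm R}$ also gives, with both fluxes taken on $I_R$,

$$\rho=\frac{4\,j[U]\,j[V]}{|W(U,V)|^2}.\tag{2.5}$$

The sign of $\rho$ is fixed. For $\alpha<1$, $V\simeq A(2-r)^{i\hat\kappa}+{\rm c.c.}$ on $I_M$ near $r=2$, with $A\ne0$. Passing above this point gives $j[V]=2|A|^2\hat\kappa(2-r_b)\sinh2\pi\hat\kappa>0$.

For $\alpha>1$, let $\varphi$ be the solution analytic at $r_b$ with $\varphi(r_b)=1$. Up to a phase, $V$ is real on $I_M$ and contains the term $\beta\varphi\ln(r_b-r)$, with $\beta=W(\varphi,V)/(r_b-2)$. Passing above $r_b$ adds $-i\pi\beta\varphi$, so that

$$j[V]=\frac{\pi|W(\varphi,V)|^2}{r_b-2}.\tag{2.6}$$

Therefore $\rho\ge0$, with equality only if $\alpha>1$ and $V\propto\varphi$.

## III. Radial action for null geodesics and its resummation

### A. The period

For a null geodesic with angular momentum $J$ and radial momentum $p_r$, one has $p_r\,dr=\pm iJ\,dS$, where

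$$dS=\frac{g\,dr}{\Delta},\qquad g^2=q\Delta=(r-r_b)(r-2-x^2r^3).$$

For $x<x_*=1/\sqrt{27}$ the cubic has roots $r_-<0$ and $2<r_1<3<r_0$, whose sum is zero. For $\alpha>1$ a root crosses $r_b$ at

$$x_b=\sqrt{\frac{\alpha-1}{4\alpha^3}}\le x_* .$$

This root is $r_1$ if $\alpha<\frac32$ and $r_0$ if $\alpha>\frac32$. The critical value is therefore

$$x_c=x_*\quad(\alpha\le\tfrac32),\qquad x_c=x_b\quad(\alpha\ge\tfrac32).$$

For $x<x_c$ the potential barrier is the interval $(\max(r_1,r_b),r_0)$.

It is convenient to set $r=1+\alpha+|1-\alpha|\cosh\zeta$. Then $H$ becomes the half-strip ${\rm Re}\,\zeta>0$, $0<{\rm Im}\,\zeta<\pi$, and $dS=\sqrt q\,d\zeta$.

For $x<x_*$ and $k\ge0$, the equation $q=-k$ is a cubic with three real roots. So $q$ omits $(-\infty,0]$ on $H$, and we can choose

$${\rm Re}\sqrt q>0\quad\text{on }H.\tag{3.1}$$

For $x<x_c$, let $C$ be a counterclockwise ellipse ${\rm Re}\,\zeta={\rm const}$ through a point of the barrier. It encloses $2,r_b,r_1$ and excludes $r_0,r_-$. We define

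$$F(x)=\frac1{2\pi i}\oint_C dS.\tag{3.2}$$

This is the classical Seiberg-Witten $a$-period in units of $\lambda$. For $x>x_c$ we continue $F$ along $x-i0$. Then $r_1$ moves into the lower half-plane and $r_0$ into the upper one, and $C$ keeps enclosing the same points.

### B. All orders in $\alpha$

For small $x$ we expand $\sqrt q$ on a fixed large circle and take residues. With $[u^m]$ denoting the coefficient of $u^m$,

$$F=\sum_{k\ge0}\frac{(-\frac12)_k}{k!}\,x^{2k}\,[u^{2k}]\,(1-2u)^{-k-\frac12}(1-2\alpha u)^{-\frac12}.\tag{3.3}$$

In particular $F=1-c\,x^2+O(x^4)$, where from now on $c=\frac14(15+6\alpha+3\alpha^2)$.

In the notation of Ref. [7], $F=1+2\sum_n\alpha^nG_{(n)}$. Setting $k_0=\max(1,\lceil n/2\rceil)$, we read off

$$G_{(n)}=-\frac{(\frac12)_n}{2\sqrt\pi\,n!}\sum_{k\ge k_0}\frac{\Gamma(3k-n+\frac12)\,(4x^2)^k}{(2k-1)\,k!\,(2k-n)!}.\tag{3.4}$$

The ratio of successive terms shows that, for every $n\ge1$, $G_{(n)}$ is its first term multiplied by

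$${}_4F_3\!\left(k_0-\tfrac12,\,k_0+\tfrac{1-2n}6,\,k_0+\tfrac{3-2n}6,\,k_0+\tfrac{5-2n}6;\ k_0+\tfrac12,\,k_0+1,\,2k_0-n+\tfrac12;\ 27x^2\right).$$

For $n=1$ this is the ${}_3F_2$ of Ref. [7]. For $n=18$ the first term is $-1622180434875\,x^{18}/2^{33}$, the last entry of their Table I.

The sum over $n$ can also be done. From $g-x\partial_xg=\Delta/g$ we get

$$K\equiv F-x\partial_xF=\frac1{2\pi i}\oint_C\frac{dr}{g}.$$

Collapsing $C$ onto the cut between $r_1$ and $r_b$ gives a complete elliptic integral of the first kind. In terms of the arithmetic-geometric mean,

$$\frac1K=x\,{\rm AGM}\!\left(\sqrt{(r_0-r_b)(r_1-r_-)},\sqrt{(r_0-r_1)(r_b-r_-)}\right),\qquad F=1-x\int_0^x\frac{K(x')-1}{x'^2}\,dx'.\tag{3.5}$$

The function $F$ is analytic on $[0,x_c)$, $K$ diverges at $x_c$, and the coefficients of $1-F$ are positive. By Pringsheim's theorem, the series (3.3) has radius of convergence exactly $x_c$. For $\alpha>\frac32$ this is smaller than the value $x_*$ seen at any finite order in $\alpha$.

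### C. Corrections in $1/\lambda$

With $R=\chi/\sqrt{\sinh\zeta}$, Eq. (2.1) becomes

$$\chi_{\zeta\zeta}=\left(\lambda^2q-\frac1{4\sinh^2\zeta}\right)\chi.\tag{3.6}$$

Its formal solutions are

$$\chi_\pm=p^{-1/2}e^{\pm\int p\,d\zeta},\qquad p^2=\lambda^2q-\frac1{4\sinh^2\zeta}-p^{1/2}(p^{-1/2})_{\zeta\zeta}.\tag{3.7}$$

The second equation determines $p=\lambda\sqrt q+\sum_{n\ge1}\lambda^{1-2n}p_n$ recursively. We put $F_n=\frac1{2\pi i}\oint_Cp_n\,d\zeta$, which is real for $x<x_c$. After an integration by parts,

$$\begin{aligned}F_1&=\frac1{2\pi i}\oint_C\left[\frac{q_\zeta^2}{32\,q^{5/2}}-\frac1{8\sqrt q\,\sinh^2\zeta}\right]d\zeta\\ &=-\frac{(1-\alpha)^2}{16}x^2-\frac{735-420\alpha-30\alpha^2+44\alpha^3+55\alpha^4}{128}x^4+O(x^6).\end{aligned}\tag{3.8}$$

This agrees with the subleading large-$l$ terms of the coefficients $\nu_2$ and $\nu_4$ printed in Ref. [7].

## IV. The renormalized angular momentum in the eikonal limit

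We now let $l\to\infty$ at fixed $\alpha$. In Secs. IV A and IV B, errors are uniform for $x$ in compact subsets of the stated ranges.

### A. Scattering orbits

Let $0<x<x_c$, and define a real continuous phase $a$ by

$$Z=-\sqrt{1+\rho}\;e^{-2\pi ia}.\tag{4.1}$$

We prove in Appendix B 1 that $\rho$ is smaller than any power of $1/\lambda$ and that $a\sim\lambda F+\sum_n\lambda^{1-2n}F_n$. For a suitable representative of the exact $\nu$ and every $N$, it follows that

$$\nu+\frac12=\lambda F+\sum_{n=1}^N\frac{F_n}{\lambda^{2n-1}}+O(\lambda^{-2N-1}).\tag{4.2}$$

To see this, take the integer $n$ nearest to $2a$ and insert Eq. (4.1) into Eq. (2.4). The result is

$$\sin^2\pi\!\left(\nu+\frac12-\frac n2\right)=\sqrt{1+\rho}\,\sin^2\pi\!\left(a-\frac n2\right)-\frac\rho4\left[1+O(\rho)+O(e^{-2\pi\tau})\right].\tag{4.3}$$

Hence $\nu$ can be chosen so that $\nu+\frac12=a+O(\sqrt\rho)$, which is Eq. (4.2).

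Equation (4.3) also shows that $\nu$ is complex precisely in the windows

$$|a-n/2|<\frac{\sqrt\rho}{2\pi}\,[1+o(1)].$$

Inside a window $2\,{\rm Re}\,\nu$ is an integer, and at its center $|{\rm Im}\,\nu|=\frac{\sqrt\rho}{2\pi}[1+o(1)]$.

The size of the windows is set by the barrier action $B=\int_{\max(r_1,r_b)}^{r_0}|dS|$. Appendix B 2 gives

$$\rho=e^{-2\lambda B}\times\begin{cases}1+O(\lambda^{-1}),& r_b<r_1,\\[2pt] 4\cos^2\pi(\lambda F-\kappa)+O(\lambda^{-1}),& r_1<r_b .\end{cases}\tag{4.4}$$

The second line applies to a star with $x<x_b$. Its windows are modulated by the factor $2|\cos\pi(\kappa-n/2)|$, which is absent for black holes.

### B. Beyond the critical impact parameter

For $x>x_c$ the period is complex, and it obeys $0<\lambda\,{\rm Im}F<\tau$. For all $\alpha$ and $x>x_*$,

$$\cos2\pi\nu=-e^{2\pi\lambda\,{\rm Im}F}\left[\cos(2\pi\lambda\,{\rm Re}F)+O(\lambda^{-1})\right].\tag{4.5}$$

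A star with $\alpha>\frac32$ has an intermediate range $x_b<x<x_*$, in which a second term of the same size appears:

$$\cos2\pi\nu=-e^{2\pi\lambda\,{\rm Im}F}\left[\cos(2\pi\lambda\,{\rm Re}F)+\cos2\pi\kappa+O(\lambda^{-1})\right].\tag{4.6}$$

These statements are proved in Appendices B 3–B 5.

Wherever the bracket stays away from zero, $2\,{\rm Re}\,\nu$ is an integer and $|{\rm Im}\,\nu|=\lambda\,{\rm Im}F+O(1)$. At each sign change of the bracket, $\nu$ returns to the real axis. In particular, the range of validity of Eq. (4.2) is sharp.

### C. Convergence of the low-frequency expansion

Let $\omega_l$ be the radius of convergence of the MST series $\nu=l+\sum_{k\ge1}\nu_{2k}(2\omega)^{2k}$ at fixed integer $l$. For every $\alpha\in[0,1)$, and for every $\alpha>1$ outside a countable set, we prove in Appendix B 6 that

$$M\omega_l=\sqrt{\frac{2l}{15+6\alpha+3\alpha^2}}\;[1+o(1)].\tag{4.7}$$

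The obstruction is the first window, at $\nu=l-\frac12$, as found at low multipoles for black holes in Ref. [12].

At any fixed impact parameter, the low-frequency series therefore diverges once $l$ is large enough. The resummation of Refs. [5,7] cannot be justified by summing that series first and then taking the limit. Its result is nevertheless correct for $x<x_c$, by Eq. (4.2).

## V. Discussion and concluding remarks

A single elliptic period, Eq. (3.5), controls the exact renormalized angular momentum of a TS on both sides of the critical impact parameter. The star differs from a black hole in three ways: its windows are modulated, its critical impact parameter depends on $\alpha$ when $\alpha>\frac32$, and in that case it has the additional regime (4.6).

The proofs also cover Schwarzschild perturbations of integer spin $s\ge0$. The Regge-Wheeler equation amounts to adding $-2s^2/r$ to $\lambda^2q-\frac14$ in Eq. (2.1) at $\alpha=0$. The solution $V\simeq r^s$ is still real on $I_L$ and $I_M$, and nothing else about $r=0$ is used. Only the $F_n$ with $n\ge1$ change. In particular, $M\omega_l\simeq\sqrt{2l/15}$ for gravitational perturbations.

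We have not treated the extremal case $\alpha=1$, Kaluza-Klein momentum, or the shrinking transition regions around $x_*$ and $x_b$. (For $\alpha<\frac32$, Eq. (4.2) does hold at $x_b$.) Equations (2.4) and (2.5) are exact in these transition regions, so uniform approximations of $Z$ would complete the picture.

## Appendix A: WKB estimates

The substitution $R=g^{-1/2}w(S)$ turns Eq. (2.1) into

$$w_{SS}=(\lambda^2+\psi)w,\qquad \psi=g^{-1/2}(g^{1/2})_{SS}-\frac1{4q}.$$

We call a path *progressive* if it avoids the zeros of $g$, ${\rm Re}\,S$ does not decrease along it, and $E=\int|\psi\,dS|$ is finite. We use two standard results.

**(i)** ([18], Chs. 6 and 10.) On a progressive path there are solutions $R_\pm=g^{-1/2}e^{\pm\lambda S}[1+O(E/\lambda)]$, with corresponding estimates for their derivatives. On compact paths they can be chosen to have the complete expansions (3.7).

For $\alpha>1$ a path may start at $r=2$, where $\psi=O(r-2)$, and then $R_+\propto V$. A path may end at infinity, where $\psi=O(r^{-2})$, and then $R_-\propto U$.

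**(ii)** ([18], Chs. 11 and 12.) Let $\theta=\lambda|S-S_t|$ be measured along the real axis from a simple zero of $q$. Up to $O(\lambda^{-1})$, the solution that decays as $|g|^{-1/2}e^{-\theta}$ on the forbidden side equals $2|g|^{-1/2}\cos(\theta-\frac\pi4)$ on the allowed side. A solution $|g|^{-1/2}\cos(\theta+\frac\pi4)$ on the allowed side grows as $|g|^{-1/2}e^{\theta}$ on the forbidden side.

If $\alpha>1$ and $q(r_b)>0$, the Bessel approximation gives, to the left of $r_b$,

$$\varphi=\sqrt{\frac{r_b-2}{\pi\lambda|g|}}\left[\cos\!\left(\lambda\int_r^{r_b}|dS|-\frac\pi4\right)+O(\lambda^{-1})\right].\tag{A1}$$

We say that a solution is of *type* $\pm$ where it has the asymptotic form of a multiple of $R_\pm$. Expanding a solution in the basis $R_\pm$ gives the following consequence of (i).

**(iii)** Suppose $\Delta R'/(\lambda gR)$ stays away from $-1$ at the start of a compact progressive path. Then $R$ is of type $+$, to all orders, wherever ${\rm Re}\,S$ has increased by a fixed amount. The same holds for type $-$ after reversing the path and the sign of $g$.

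The hypothesis of (iii) holds for a real solution at a real point where $g$ is imaginary, because the ratio is then imaginary or infinite.

We next express $Z$ as a contour integral. Take $r_L\in I_L$ with $r_L>r_-$, choose $g<0$ there, and take $r_R\in I_R$. Suppose that $V$ is of type $+$ along a path $\gamma_V$ from $r_L$ to $r_R$, and $U$ is of type $-$ along a second such path $\gamma_U$. Suppose also that the mirror image of $\gamma_U$, followed by the reverse of $\gamma_V$, is the loop $C$.

Along the mirror path, $\overline{U(\bar r)}$ is of type $-$. We evaluate the numerator of Eq. (2.3) at $r_R$ and the denominator at $r_L$. The exponentials combine into an integral around $C$. The prefactors give $-1$, since $g^2$ has two zeros inside $C$ and so $g^{1/2}$ changes sign. Thus

$$Z\simeq-\exp\left(-\oint_Cp\,d\zeta\right),\tag{A2}$$

with the same relative accuracy as the approximations of $U$ and $V$.

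## Appendix B: Computational details

### 1. The phase for $x<x_c$

By Eq. (3.1), the confocal hyperbolas ${\rm Im}\,\zeta={\rm const}$ are progressive paths from $I_M$ to infinity. Hence $U$ is of type $-$ on $H$, to all orders.

Consider $V$ at the foot of a hyperbola. If $q>0$ there, then $g$ is imaginary and (iii) applies. If $q<0$, then $\alpha>1$ and the foot lies in $(2,r_1)$. The real segment from $r=2$ to the foot is progressive, so $V$ is already of type $+$. In both cases $V$ is of type $+$, to all orders, further along the hyperbola.

On the closed upper half of the ellipse $C$, ${\rm Re}\sqrt q$ is bounded below by a positive constant. Paths can therefore be tilted slightly near it. In this way we reach its two real endpoints from neighboring hyperbolas, and we avoid a foot at $r_1$.

We may thus take both $\gamma_U$ and $\gamma_V$ to be the half ellipse, and Eq. (A2) holds to all orders. The $F_n$ are real, so $|Z|=1+O(\lambda^{-N})$ for every $N$, and $a$ has the stated expansion.

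### 2. The size of the windows

Normalize $V\simeq g^{-1/2}e^{\lambda S}$ and $U\simeq g^{-1/2}e^{-\lambda S}$ in $H$. Up to relative errors $O(\lambda^{-1})$, we have $|W(U,V)|=2\lambda$. Evaluating the flux on $(r_0,\infty)$ gives $j[U]=\lambda e^{-2\lambda{\rm Re}S(r_0)}$.

Suppose $r_b<r_1$. Then $I_R$ begins with an allowed interval ending at $r_1$, on which $\sqrt q=i|q|^{1/2}$. A progressive path reaches it from $I_M$ along a small arc above the singular point. Hence $V$ is a pure outgoing wave there, with $j[V]=\lambda e^{2\lambda{\rm Re}S(r_1)}$. Equation (2.5) gives the first line of Eq. (4.4).

Suppose instead $r_1<r_b$, and let $h=\int_{r_1}^{r_b}|dS|$. Collapsing $C$ onto the real axis gives

$$\pi\lambda F=\pi\kappa+\lambda h,\tag{B1}$$

where the first term is the residue at $r=2$. On $(r_1,r_b)$, (ii) gives, up to a phase,

$$V\simeq2e^{\lambda{\rm Re}S(r_1)}|g|^{-1/2}\cos\!\left(\lambda\int_{r_1}^r|dS|-\frac\pi4\right).$$

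Together with Eqs. (A1) and (2.6), this yields

$$j[V]=4\lambda e^{2\lambda{\rm Re}S(r_1)}\left[\cos^2\lambda h+O(\lambda^{-1})\right].$$

Since ${\rm Re}\,S(r_1)={\rm Re}\,S(r_b)$, the second line of Eq. (4.4) follows.

### 3. The range $x>x_*$

Now $r_0\in H$, $r_1=\bar r_0$, and $q<0$ for all $r>2$. Let $\gamma_V$ run just above $I_M$ and both singular points, passing below $r_0$. Then $V$ is of type $+$ along it:

- For $\alpha>1$, the radial segments from $r=2$ are progressive. So is the path that follows $I_M$, passes above $r_b$ and continues along $I_R$.
- For $\alpha<1$, $q>0$ on $I_M$. By (iii), $V$ is of type $+$ just above $I_M$ and on a small arc around $r_b$ ending at $r_L$. The small arc above $r=2$ is progressive, raising ${\rm Re}\,S$ by $\pi\hat\kappa/\lambda$, and ${\rm Re}\,S$ is constant on $I_R$.

Let $\gamma_U$ run leftwards from $r_L$, pass above $r_-$, follow a large semicircle, and return along $I_R$. On the semicircle $U$ is of type $-$ by its definition. It is of type $-$ on $(-\infty,r_-)$ and on $I_R$ by (i), since these are level lines of ${\rm Re}\,S$ extending to infinity. It remains so across $r_-$ by (ii).

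The loop formed from these paths encloses $2,r_b,r_1$, so it is $C$. Equation (A2) gives

$$Z=-e^{-2\pi i\lambda F}\left[1+O(\lambda^{-1})\right].\tag{B2}$$

### 4. The range $x_b<x<x_*$ for $\alpha>\frac32$

Here $2<r_1<r_0<r_b$. Put $h=\int_{r_1}^{r_0}|dS|$ and $B'=\int_{r_0}^{r_b}|dS|$. Continuing Eq. (B1) along $x-i0$ gives

$$\pi\lambda F=\pi\kappa+\lambda h+i\lambda B'.\tag{B3}$$

We use the branch (3.1) with $S(r_1)=0$. The boundary values from above are:

| Interval | $\arg g$ | $S$ |
|---|---|---|
| $(r_-,2)$ | $\pi$ | ${\rm Im}\,S=\pi\kappa/\lambda$ |
| $(2,r_1)$ | $\pi$ | real and negative |
| $(r_0,r_b)$ | $0$ | $-ih-\int_{r_0}^r\lvert dS\rvert$ |
| $I_R$ | $-\pi/2$ | ${\rm Re}\,S=-B'$ |

We have $U\simeq g^{-1/2}e^{-\lambda S}$ on all four intervals, by Eq. (3.1), and $V\simeq g^{-1/2}e^{\lambda S}$ on the first two. The first row gives $W(U^{\rm L},V)\simeq-2\lambda e^{2\pi i\kappa}$.

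Applying (ii) at $r_1$ and at $r_0$, we find on $(r_0,r_b)$

$$V=-ie^{-i\lambda h}\left[2\cos\lambda h+O(\lambda^{-1})\right]U,$$

and likewise for the derivatives. Along the path that continues above $r_b$ to $I_R$, ${\rm Re}\,S$ does not increase. By (i) no solution grows faster than $U$ on it, so the relation persists on $I_R$. There $W(U^{\rm R},U)\simeq2i\lambda e^{2\lambda B'}$. Hence

$$Z=-e^{2\lambda B'-2\pi i\kappa}\left[1+e^{-2i\lambda h}+O(\lambda^{-1})\right].\tag{B4}$$

### 5. The bound on ${\rm Im}F$

We hold $\omega$ fixed and treat $\lambda$ as a continuous variable. For $x>x_*$,

$$2\pi\,{\rm Im}F={\rm Re}\int_{\gamma_V}dS-{\rm Re}\int_{\gamma_U}dS.$$

Move the common starting point to $r_-$. On $\gamma_U$ only the large semicircle contributes, giving $-\pi\tau/\lambda$. With the convention $\hat\kappa=0$ for $\alpha>1$,

$$2\pi\lambda\,{\rm Im}F=\pi\tau+\pi\hat\kappa-\mathcal J,\qquad \mathcal J={\rm P}\!\!\int_{r_-}^{r_b}\sqrt{\frac{\omega^2r^3-\lambda^2(r-2)}{r_b-r}}\;\frac{dr}{2-r}.$$

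At $\lambda=0$ the integral is elementary. Using $r^2/(2-r)=4/(2-r)-r-2$,

$$\mathcal J=\omega\,{\rm P}\!\!\int_0^{r_b}\frac{r^2\,dr}{(2-r)\sqrt{r(r_b-r)}}=\pi\hat\kappa-\pi\tau .$$

Moreover $\partial_\lambda\mathcal J=\int_{r_-}^{r_b}dr/|g|>0$. So $\lambda\,{\rm Im}F$ decreases strictly from the value $\tau$ as $\lambda$ grows.

For $\alpha>\frac32$ it keeps decreasing in the range $x_b<x<x_*$, where

$$\pi\lambda\,{\rm Im}F=\int_{r_0}^{r_b}\left(\frac{\omega^2r^3}{r-2}-\lambda^2\right)^{1/2}\frac{dr}{\sqrt{|\Delta|}}.$$

The period is continuous at $x_*$ and real at $x_c$. Hence $0<\lambda\,{\rm Im}F<\tau$ for all $x>x_c$.

The last term of Eq. (2.4) is thus exponentially smaller than $e^{2\pi\lambda{\rm Im}F}$. The real parts of Eqs. (B2) and (B4), together with Eq. (B3), give Eqs. (4.5) and (4.6).

### 6. The radius of convergence

Put $\omega^2=\lambda\xi$, with $\xi$ in a compact subset of $\mathbb C$. On a fixed ellipse $\zeta=\zeta_0+i\vartheta$, Eq. (3.6) reads

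$$\chi_{\vartheta\vartheta}+\left[\lambda^2-\lambda\xi\,v(\vartheta)+O(1)\right]\chi=0,\qquad v=\frac{r^3}{r-2}.$$

By Eq. (3.3), the mean of $v$ is $2c$. Variation of constants gives solutions $\exp[\pm i(\lambda\vartheta-\frac\xi2\int v\,d\vartheta)]\,[1+O(\lambda^{-1})]$. The factor $(\sinh\zeta)^{-1/2}$ changes sign around the ellipse, and $\lambda$ is half an odd integer. Therefore

$$\cos2\pi\nu=\cos(2\pi c\,\xi)+O(\lambda^{-1}).\tag{B5}$$

*Lower bound.* Fix $\delta>0$ and consider the disk $|c\,\xi|<\frac12-\delta$. By Eq. (B5) and Hurwitz's theorem, for large $l$ the function $\cos2\pi\nu+1$ has no zeros in it, and $\cos2\pi\nu-1$ has exactly two. Both lie at $\xi=0$, because $\nu=l+O(\omega^2)$. Hence $\sin\pi(\nu-l)$ is holomorphic in the disk and omits $\pm1$, so $\nu$ is holomorphic there.

*Upper bound.* Let $\xi$ be real and close to $1/(2c)$, so that $x\asymp\lambda^{-1/2}$. We check that Eq. (A2) still holds on a fixed ellipse.

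Since $q\to1$ on compact sets away from $r=2$, straight segments in the $\zeta$-plane from $i\pi/2$ to the half ellipse are progressive. By (iii), $V$ is of type $+$ on the half ellipse.

For $U$ we come in from infinity along the hyperbola ${\rm Im}\,\zeta=\pi/2$. On it $|q|\asymp1+x^2|r|^2$ and $\psi=O(1/|q|)$, so $E=O(\ln\lambda)$. Thus $U$ is of type $-$ at $\zeta_0+1+i\pi/2$, and straight segments carry this property to the half ellipse.

Since $\lambda F=\lambda-c\,\xi+O(\lambda^{-1})$, we obtain $Z=e^{2\pi ic\xi}[1+o(1)]$. By continuity, $Z$ is real and negative at some $\xi_l\to1/(2c)$. At this point Eq. (2.4) gives

$$\cos2\pi\nu=-\sqrt{1+\rho}-\tfrac12\rho\,e^{-2\pi\tau}.$$

If $\rho>0$, then $\nu$ is not real at $\xi_l$. The series has real coefficients, so its disk of convergence cannot contain $\xi_l$. With the lower bound, this gives $\omega_l^2=\frac{\lambda}{2c}[1+o(1)]$, which is Eq. (4.7).

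*Exceptional values.* It remains to consider $\rho=0$ at $\xi_l$. By Sec. II, this requires $\alpha>1$ and $V\propto\varphi$. Then $V$ is an eigenvector of $\mathcal M$ with eigenvalue $e^{2\pi i\kappa}$, and $\cos2\pi\nu=-1$ forces $\kappa\in\mathbb Z+\frac12$. With $r=2+(r_b-2)z$, the function $V$ solves

$$-\partial_z\!\left[z(1-z)\partial_zV\right]+\kappa^2\,\frac{[1+(\alpha-1)z]^3}{z}\,V=l(l+1)\,V$$

on $(0,1)$ and is regular at both ends. At fixed $\kappa$, each eigenvalue of this Sturm-Liouville problem increases strictly with $\alpha$. Each choice of $l$, $\kappa$ and eigenvalue index therefore excludes at most one $\alpha$, and the exceptional set is countable.
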